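\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,esint}

\newcommand{\bepr}{\noindent{\em Proof.} }
\newcommand{\enpr}{\hfill \rule{.5em}{.5em}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\B}{{\mathbb B}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Div}{Div}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{Compensated integrability. \\ A proof by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Serre's Compensated Integrability for positive
symmetric tensors, with the sharp constants, on a torus, in a bounded domain and
in a slab. It uses no optimal transport and solves no partial differential
equation. Their role is taken by the fact that a homogeneous linear system with
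more unknowns than equations has a non-zero solution. We also shorten the proof
that no immanant but the determinant gains as much integrability.
\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Nous donnons une preuve \'el\'ementaire de l'int\'egrabilit\'e par compensation
de Serre, avec les constantes optimales, sur un tore, dans un domaine born\'e et
dans une bande. Le transport optimal et les \'equations elliptiques y sont
remplac\'es par un syst\`eme lin\'eaire homog\`ene ayant plus d'inconnues que
d'\'equations. Nous abr\'egeons aussi la caract\'erisation du d\'eterminant parmi
les immanants.
\end{abstract}

\section{Introduction}

Fix a dimension $d\ge2$, and consider a field $A$ over a domain of $\R^d$, with
values in the cone ${\bf Sym}_d^+$ of positive semi-definite symmetric matrices.
Its divergence is the vector $(\Div A)_i=\sum_j\partial_ja_{ij}$. When
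$\Div A=0$, one calls $A$ a {\em divergence-free positive symmetric tensor}, or
DPT. D. Serre \cite{Ser_DPT,Ser_CI} discovered that a bound on the divergence
makes the determinant more integrable than the size of $A$ would suggest. In a
bounded domain, this {\em Compensated Integrability} reads
\begin{equation}\label{eq:main}
\int_\Omega(\det A)^{\frac1{d-1}}dx\le
c_d\left(\|A\vec n\|_{{\cal M}(\partial\Omega)}
+\|\Div A\|_{{\cal M}(\Omega)}\right)^{\frac d{d-1}},
\qquad c_d:=\frac1{d\,|S^{d-1}|^{\frac1{d-1}}}\,,
\end{equation}
where $\|\cdot\|_{\cal M}$ is the total variation of a measure. For
$A\equiv I_d$, this is the sharp isoperimetric inequality. There are companion
statements on a torus and in a slab.

The proofs of (\ref{eq:main}) known to us rest on an elliptic equation. Serre
tests $A$ against the Hessian of a convex solution of the Monge--Amp\`ere
equation. He obtains it from Y. Y. Li's theorem \cite{YYL} on the torus, and from
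Brenier's transport \cite{Bre} in a domain, where its smoothness is a matter of
Caffarelli's theory \cite{Caf}. This remains the method in later works, such as
\cite{DRT} or \cite[Appendix B]{LZ}. Pham \cite{Pham} gave a second proof, for
smooth and uniformly positive tensors, by the Alexandrov--Bakelman--Pucci method
of Cabr\'e and Brendle (see \cite{Cab}). It needs a classical solution of a
Neumann problem with variable coefficients. Both arguments are short once the
existence and regularity theory has been granted.

\bigskip

Our purpose is to do without any such theory. We keep Serre's idea of testing
against a convex function with bounded gradient, but we build this function from
a finite sum of exponentials $F$ over $\C^d$. A dimension count lets us give $F$
zeros of high order at the centres of many disjoint ellipsoids. The average of
$\log|F|$ in the imaginary directions is convex, its gradient is bounded by the
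degree of $F$, and each zero contributes a definite amount to its Hessian. The
sum of these amounts gives the sharp constant.

The ingredients are classical. The average of $\log|F|$ is the Ronkin function
(see \cite{PR}), and the contribution of a zero is Lelong's inequality
\cite{Lel}; we prove below the little that we need about them. Combining this
inequality with an auxiliary function that vanishes to high order is a technique
of transcendence theory, see Bombieri \cite{Bom}. In complex geometry, dimension
counts and Monge--Amp\`ere equations are two known ways of producing singular
potentials (Demailly \cite{Dem}), and packings by balls are related to multiple
points (McDuff \& Polterovich \cite{MP}). Let us also mention the
algebro-geometric approach to isoperimetry of Khovanskii and Teissier \cite{Tei},
and Guth's polynomial proof of the endpoint multilinear Kakeya inequality
\cite{Guth}. To our knowledge, the present derivation of (\ref{eq:main}) is new.

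\bigskip

Section \ref{s:CI} constructs the test functions, and deduces Theorems 2.1, 2.2
and 2.3 of \cite{Ser_CI}, including their extension to tensors of measures.
Section \ref{s:Imm} adds a short proof of Theorem 3.1 of the same paper, which
singles out the determinant among the immanants. These four theorems keep their
original numbers.

\section{Compensated integrability}\label{s:CI}

We write $d'=\frac d{d-1}$, and $\omega_d=|S^{d-1}|/d$ for the volume of the unit
ball $B$ of $\R^d$, so that $c_d=(d\,\omega_d^{1/d})^{-d'}$. Points of $\C^d$ are
denoted $z=x+iy$. The open unit ball $\B$ of $\C^d$ has volume $\pi^d/d!$. The
symbol $\fint$ stands for an average.

\subsection{The contribution of a zero}

Given an entire function $F\not\equiv0$ over $\C^d$ and $\epsilon>0$, we form the
smooth function and the real symmetric $d\times d$ matrix
$$w_\epsilon=\frac12\log(|F|^2+\epsilon),\qquad
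H_\epsilon={\rm D}_x^2w_\epsilon+{\rm D}_y^2w_\epsilon.$$
We say that $F$ {\em vanishes to order $m$} at $a$ if all its complex derivatives
of order less than $m$ vanish at $a$.

\begin{lemma}\label{l:zero}
The matrix $H_\epsilon$ is positive semi-definite. If $F$ vanishes to order $m$
at the centre of the ellipsoid $E=a+rS^{1/2}\B$, where $r>0$ and $S$ is real,
symmetric and positive definite, then
\begin{equation}\label{eq:zero}
\liminf_{\epsilon\to0}\fint_E\Tr(SH_\epsilon)\,dx\,dy\ge\frac{2dm}{r^2}\,.
\end{equation}
\end{lemma}

\bepr
If $p$ is an entire function of one variable $\zeta$, then
$v_\epsilon=\frac12\log(|p|^2+\epsilon)$ satisfies
$$\Delta v_\epsilon=\frac{2\epsilon|p'|^2}{(|p|^2+\epsilon)^2}\ge0.$$
For $p(\zeta)=F(z+\zeta\xi)$ with $\xi\in\R^d$, we have
$\Delta v_\epsilon(0)=\xi^TH_\epsilon(z)\xi$, whence the first claim.

For the second one, replacing $F$ by $F(a+rS^{1/2}\,\cdot\,)$ reduces us to
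$a=0$, $r=1$ and $S=I_d$. Given $\sigma\in\partial\B$, take
$p(\zeta)=F(\zeta\sigma)$ and consider the flux
$$\Phi_\epsilon(\sigma,\rho)
=\frac1{2\pi}\int_{|\zeta|=\rho}\partial_nv_\epsilon\,ds
=\frac1{2\pi}\int_{|\zeta|<\rho}\Delta v_\epsilon,$$
which is non-negative and non-decreasing in $\rho$. By the divergence theorem,
and because the rotations $\sigma\mapsto e^{it}\sigma$ preserve the measure of
$\partial\B$,
$$\fint_\B\Tr H_\epsilon\,dx\,dy=2d\fint_{\partial\B}\partial_nw_\epsilon\,ds
=2d\fint_{\partial\B}\Phi_\epsilon(\sigma,1)\,ds(\sigma).$$
The first non-zero homogeneous term in the Taylor series of $F$ has a degree
$m'\ge m$, and it is non-zero at almost every $\sigma$. For such a $\sigma$, we
have $p=\zeta^{m'}q$, where $q$ has no zero in some disk $|\zeta|\le\rho<1$. Near
the circle $|\zeta|=\rho$, $v_\epsilon$ tends in ${\cal C}^1$ to
$m'\log|\zeta|+\log|q|$. Since $\log|q|$ is harmonic in the disk, it has no flux.
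Hence $\Phi_\epsilon(\sigma,1)\ge\Phi_\epsilon(\sigma,\rho)\to m'\ge m$, and
Fatou's Lemma gives (\ref{eq:zero}).
\enpr

\subsection{Convex test functions}

Let ${\cal K}$ be the set of smooth convex functions $\theta:\R^d\to\R$ such that
$|\nabla\theta|\le1$. The next statement is the core of the paper.

\begin{prop}\label{p:test}
If $A:\R^d\to{\bf Sym}_d^+$ is continuous with compact support, then
\begin{equation}\label{eq:test}
d\,\omega_d^{\frac1d}\left(\int_{\R^d}(\det A)^{\frac1{d-1}}dx\right)^{\frac1{d'}}
\le\sup_{\theta\in{\cal K}}\int_{\R^d}\Tr(A\,{\rm D}^2\theta)\,dx.
\end{equation}
\end{prop}

\bepr
We may assume that $I:=\int(\det A)^{\frac1{d-1}}dx$ is positive. Set
$Q=(0,2\pi)^d$.

\medskip

{\em Packing.} Consider finitely many disjoint ellipsoids
$E_j=a_j+r_jS_j^{1/2}\B$, contained in $\R^d+iQ$, such that $0<S_j\le A(x)$
whenever $x+iy\in E_j$. Put
$$f_j=(\det S_j)^{\frac1{d-1}},\qquad J=\frac1{(2\pi)^d}\sum_jf_j|E_j|.$$
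We can make $J$ as close to $I$ as we wish. Indeed, since $A$ is continuous, $I$
is approached by Riemann sums $\sum_P|P|(\det S_P)^{\frac1{d-1}}$ over finitely
many small disjoint open cubes $P$, with $0<S_P\le A$ in $P$: work in a compact
part of $\{\det A>0\}$, and take for $S_P$ the value of $(1-\eta)A$ at the centre
of $P$, with $\eta>0$ small. Then fill each box $P+iQ$, up to a small volume,
with disjoint ellipsoids homothetic to $S_P^{1/2}\B$.\footnote{After a linear
change of variables, this is the standard filling of a bounded open set by balls.
Choose finitely many disjoint cubes in the set, carrying at least half of its
volume, and remove from each the concentric closed ball whose diameter is half
the side. This takes away at least a fixed fraction of the volume. Repeat with
the remaining open set.}

\medskip

{\em Counting.} Fix such a packing, and $\lambda>0$ such that
$\lambda^dJ<\omega_d$. For a large integer $N$, we look for a function
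$$F(z)=\sum_{k\in\Z^d,\ |k|\le N}b_k\,e^{k\cdot z},\qquad b_k\in\C,$$
that vanishes at each $a_j$ to order
$m_j:=\lceil\frac12\lambda Nr_j^2f_j\rceil$. This is a homogeneous linear system
in the $b_k$. As $N\to\infty$, the number of unknowns is equivalent to
$\omega_dN^d$. Because $|E_j|=\frac{\pi^d}{d!}\,r_j^{2d}\det S_j$ and
$f_j^d=f_j\det S_j$, the number of equations is
$$\sum_j\binom{m_j+d-1}{d}\sim
\left(\frac{\lambda N}2\right)^d\sum_j\frac{r_j^{2d}f_j^d}{d!}
=\lambda^dJN^d.$$
For $N$ large enough, there is thus a non-zero solution. The exponentials being
linearly independent, we have $F\not\equiv0$. We fix this $N$ and this $F$.

\medskip

{\em Averaging.} Define
$$\theta_\epsilon(x)=\frac1N\fint_Qw_\epsilon(x+iy)\,dy.$$
As $w_\epsilon$ is periodic in $y$, the average of ${\rm D}_y^2w_\epsilon$
vanishes, and therefore
$${\rm D}^2\theta_\epsilon(x)=\frac1N\fint_QH_\epsilon(x+iy)\,dy\ge0.$$
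Moreover $|F(z)|\le e^{N|x|}\sum|b_k|$, so that
$\theta_\epsilon(x)\le|x|+{\rm cst}$. The tangent affine functions of
$\theta_\epsilon$ obey the same bound, by convexity, hence their slopes are at
most one. This shows that $\theta_\epsilon\in{\cal K}$.

The product of two positive semi-definite matrices has a non-negative trace. Thus
$$\int_{\R^d}\Tr(A\,{\rm D}^2\theta_\epsilon)\,dx
=\frac1{(2\pi)^dN}\int_{\R^d+iQ}\Tr(A(x)H_\epsilon)
\ge\frac1{(2\pi)^dN}\sum_j\int_{E_j}\Tr(S_jH_\epsilon).$$
We let $\epsilon\to0$ and apply Lemma \ref{l:zero}:
$$\sup_{\theta\in{\cal K}}\int_{\R^d}\Tr(A\,{\rm D}^2\theta)\,dx
\ge\frac1{(2\pi)^dN}\sum_j\frac{2dm_j}{r_j^2}\,|E_j|\ge d\lambda J.$$
Letting $\lambda\to(\omega_d/J)^{1/d}$, and then $J\to I$, we obtain
(\ref{eq:test}).
\enpr

\paragraph{Rough tensors.}
In the three theorems below, the entries of $A$ may be bounded measures instead
of integrable functions. Following \cite{Ser_CI}, one then writes $A=M\nu$ with
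$\nu=\Tr A$ and $M$ valued in ${\bf Sym}_d^+$, and one defines the measure
$\mu=(\det A)^{1/d}$ as $(\det M)^{1/d}\nu$. The conclusions mean that $\mu$ has
a density in $L^{d'}$, and $\int(\det A)^{\frac1{d-1}}dx$ stands for
$\|\mu\|_{L^{d'}}^{d'}$. For integrable $A$, this is the usual meaning.

Both situations reduce to the smooth one. Let $\rho_\delta\ge0$ be a standard
mollifier. Since $\det^{1/d}$ is concave and homogeneous of degree one over
${\bf Sym}_d^+$, Jensen's Inequality gives
\begin{equation}\label{eq:moll}
0\le\rho_\delta*\mu\le(\det(\rho_\delta*A))^{\frac1d}.
\end{equation}
If the $L^{d'}$-norm of the right-hand side is at most $C$ for all $\delta$, then
by weak compactness $\mu\in L^{d'}$ and $\|\mu\|_{L^{d'}}\le C$.

\subsection{Periodic case}

\begin{thm}\label{th:per}
Let $\Gamma$ be a lattice of $\R^d$, and let $A$ be an integrable DPT over
$\R^d/\Gamma$, with mean value $\bar A$. Then $(\det A)^{\frac1{d-1}}$ is
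integrable, and
$$\fint_{\R^d/\Gamma}(\det A)^{\frac1{d-1}}dx\le(\det\bar A)^{\frac1{d-1}}.$$
\end{thm}

\bepr
Mollification preserves $\bar A$ and the equation $\Div A=0$. By (\ref{eq:moll}),
we may thus assume that $A$ is smooth. Adding $\eta I_d$, with $\eta\to0$ in the
end, we may also assume that $\bar A$ is invertible. Call $\bar f$ the average to
be estimated.

Take $0\le\phi\in{\cal D}(\R^d)$, and apply (\ref{eq:test}) to
$\phi(x)A(\ell x)$ with $\ell\to\infty$. The integral on the left tends to
$\bar f\int\phi^{d'}dx$. On the right, we may impose $\theta(0)=0$. Since $A$ is
symmetric and divergence-free, and since $A(\ell\,\cdot)$ tends to $\bar A$
weakly-$*$ in $L^\infty$,
$$\int\phi\,\Tr(A(\ell x){\rm D}^2\theta)\,dx
=\int\theta\,\Tr(A(\ell x){\rm D}^2\phi)\,dx
\longrightarrow-\int\nabla\theta\cdot\bar A\nabla\phi\,dx.$$
The convergence is uniform in $\theta$, because these functions form a relatively
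compact set in ${\cal C}({\rm supp}\,\phi)$, by Ascoli's Theorem. Therefore
$$d\,\omega_d^{\frac1d}\left(\bar f\int\phi^{d'}dx\right)^{\frac1{d'}}
\le\int|\bar A\nabla\phi|\,dx.$$
Choose $\phi(x)=\psi(\bar A^{-1}x)$, where $\psi$ is a radially non-increasing
cut-off that tends to the characteristic function of $B$. The two integrals tend
respectively to $\omega_d\det\bar A$ and $d\,\omega_d\det\bar A$. There remains
$(\bar f\det\bar A)^{1/d'}\le\det\bar A$, which is the claim.
\enpr

\subsection{Bounded domains}

We treat the whole space first.

\begin{prop}\label{p:whole}
Let $A$ be a positive semi-definite symmetric tensor over $\R^d$, such that $A$
and $\Div A$ are bounded measures. Then
$$\int_{\R^d}(\det A)^{\frac1{d-1}}dx\le c_d\,\|\Div A\|_{{\cal M}(\R^d)}^{d'}.$$
\end{prop}

\bepr
When $A$ is smooth with compact support, this follows from (\ref{eq:test}), since
for $\theta\in{\cal K}$,
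$$\int\Tr(A\,{\rm D}^2\theta)\,dx=-\int\nabla\theta\cdot\Div A\,dx
\le\|\Div A\|_{L^1}.$$
When $A$ is only smooth, apply this case to $\psi(x/R)A$, where
$\psi\in{\cal D}(\R^d)$ takes values in $[0,1]$ and equals $1$ in $B$. The mass
of its divergence is at most $\|\Div A\|_{L^1}+O(\|A\|_{L^1}/R)$, and we let
$R\to\infty$. The general case follows from (\ref{eq:moll}), because
$\|\Div(\rho_\delta*A)\|_{L^1}\le\|\Div A\|_{\cal M}$.
\enpr

\begin{thm}\label{th:bdd}
Let $\Omega\subset\R^d$ be open and bounded, with a smooth boundary, and let
$A:\Omega\to{\bf Sym}_d^+$ be integrable. If $\Div A$ and the normal trace
$A\vec n$ are bounded measures, then $(\det A)^{\frac1{d-1}}$ is integrable and
satisfies {\rm(\ref{eq:main})}.
\end{thm}

\bepr
The normal trace is defined by Green's formula
$$\langle A\vec n,\vec\phi\rangle=\int_\Omega A:\nabla\vec\phi
+\int_\Omega\vec\phi\cdot\Div A,\qquad\vec\phi\in{\cal D}(\R^d)^d.$$
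As in \cite{Ser_CI}, extend $A$ by zero outside $\Omega$. The formula says that
the divergence of the extension is the measure $\Div A$ over $\Omega$, minus the
measure $A\vec n$ over $\partial\Omega$. Proposition \ref{p:whole} then gives
(\ref{eq:main}).
\enpr

\subsection{The case of a slab}

The last proof does not use the boundedness of $\Omega$. Applied to
$\Omega=(0,\tau)\times\R^n$, with $d=1+n$, it yields the form used in gas
dynamics.

\begin{thm}\label{th:slab}
Let $A$ be an integrable DPT over $\Omega=(0,\tau)\times\R^n$, whose normal
traces at $t=0$ and $t=\tau$ are bounded measures. Then
$$\int_\Omega(\det A)^{\frac1n}dx\le\frac1{(n+1)|S^n|^{\frac1n}}
\left(\|A\vec n\|_{{\cal M}(\{0\}\times\R^n)}
+\|A\vec n\|_{{\cal M}(\{\tau\}\times\R^n)}\right)^{1+\frac1n}.$$
\end{thm}

\paragraph{Remark.}
Our test functions are only asymptotically optimal. Thus the method gives the
sharp constants, but does not identify the cases of equality. These are not part
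of the theorems above; for smooth tensors, see \cite{Ser_DPT,Pham}.

\section{The case of immanants}\label{s:Imm}

Let $f:{\bf Sym}_d^+\to\R^+$ be continuous and homogeneous of degree $d'$. It has
a {\em maximal gain of integrability}, in the sense of \cite{Ser_CI}, if there is
a constant $c_f$ such that
\begin{equation}\label{eq:gain}
\int_Bf(T)\,dx\le c_f\|T\vec n\|_{L^1(S^{d-1})}^{d'}
\end{equation}
for all integrable DPTs over $B$ with an integrable normal trace. To a subgroup
$G$ of ${\mathfrak S}_d$ and an irreducible character $\chi$ of $G$, one
associates the immanant
$$J^G_\chi(S)=\sum_{g\in G}\chi(g)\prod_{i=1}^ds_{ig(i)}.$$
It is non-negative over ${\bf Sym}_d^+$ (Schur \cite{Sch}), so that the following
statement makes sense.

\begin{thm}
The function $f=(J^G_\chi)^{\frac1{d-1}}$ has a maximal gain of integrability if
and only if $G={\mathfrak S}_d$ and $\chi$ is the signature.
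\end{thm}

\bepr
Sufficiency is Theorem \ref{th:bdd}. For the converse we use plane layers, as is
usual in compensated compactness, instead of the point singularities of
\cite{Ser_CI}. Let $S\in{\bf Sym}_d^+$ satisfy $S\xi=0$ for a unit vector $\xi$.
The tensor $T={\bf1}_{|x\cdot\xi|<\epsilon}\,S$ is a DPT. As $\epsilon\to0$, the
left-hand side of (\ref{eq:gain}) is $(2\omega_{d-1}+o(1))\,\epsilon f(S)$,
whereas the right-hand side is $O(\epsilon^{d'})$. Hence $f(S)=0$.

Given a transposition $\tau=(i\,j)$, take the singular matrix
$S=I_d+e_i\otimes e_j+e_j\otimes e_i\in{\bf Sym}_d^+$, where $(e_i)$ is the
canonical basis. Then $J^G_\chi(S)$ equals $\chi(1)+\chi(\tau)$ if $\tau\in G$,
and $\chi(1)>0$ otherwise. So $G$ contains all the transpositions, and
$\chi(\tau)=-\chi(1)$ for each of them. We finish as in \cite{Ser_CI}. We have
$G={\mathfrak S}_d$, and in the representation of character $\chi$, each $\tau$
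acts as an involution of trace $-\chi(1)$, that is as $-{\rm id}$. Being
irreducible, the representation is the signature.
\enpr

\end{document}
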